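\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Po}{\mathcal{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the classification of scalar-flat polytope metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Weber's classification of the metric polytopes that model scalar-flat K\"ahler 4-manifolds with two commuting symmetries.
The main step is to show that the natural isothermal coordinates are global.
We obtain this from the maximum principle, applied in momentum coordinates to explicit bounded functions.
The classification then follows from Liouville's theorem in $\R^5$.
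No completeness, rationality or asymptotic condition is needed, and we verify that every metric on the list occurs.
\end{abstract}

\section{Introduction}

A K\"ahler 4-manifold $M^4$ with two commuting Hamiltonian Killing fields has a moment map $\Phi=(\varphi^1,\varphi^2)$.
Where the fields are independent, its metric is
\begin{equation}\label{EqFour}
g_{ij}\,d\varphi^id\varphi^j+g^{ij}\,d\theta_id\theta_j,
\end{equation}
so it is determined by the metric $g=g_{ij}d\varphi^id\varphi^j$ on the moment image $\Sigma$ \cite{G,Ab}.
With
\[
\V=|\nabla\varphi^1|^2|\nabla\varphi^2|^2-\langle\nabla\varphi^1,\nabla\varphi^2\rangle^2,
\]
the scalar curvature of $M^4$ is a positive multiple of $-\triangle\sqrt{\V}$, where $\triangle$ is the Laplacian of $g$.
Weber \cite{W1,W3} classified the scalar-flat pairs $(\Sigma,g)$ with $\Sigma$ closed.
Our purpose is to prove this classification by a simpler route.

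A {\it metric polytope} is a Riemannian surface $(\Sigma,g)$, possibly with edges and corners, that is identified with a convex planar set by a homeomorphism $\Phi=(\varphi^1,\varphi^2)$.
As for any K\"ahler quotient, $\V$ is required to be positive on the interior $\Sigma^\circ$ and zero on the boundary.
Smoothness at the boundary refers to the charts of the surface, since $\Phi$ is not a chart there.
The hypotheses of \cite{W1} are as follows.
\begin{itemize}
\item[A)] $\Sigma$ is closed in the plane.
\item[B)] $\partial\Sigma$ is connected or empty.
\item[C)] $\Sigma$ is a polygon with finitely many edges, all geodesic. The metric is smooth up to the edges and Lipschitz at the corners.
\item[D)] The fields $\nabla\varphi^i/|\nabla\varphi^i|$ extend to each edge and are parallel along it.
\item[E)] The $\varphi^i$ are smooth, and their gradients commute.
\item[F)] $\triangle\sqrt{\V}=0$.
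\end{itemize}

\begin{theorem}[Compact polytopes]\label{ThmCompact}
No compact metric polytope has $\triangle\sqrt{\V}\ge0$.
\end{theorem}
This is the maximum principle, since $\sqrt{\V}$ is positive inside and zero on the boundary.
From now on $\Sigma$ is noncompact.

\begin{theorem}[No edges]\label{ThmNone}
Let $\Sigma$ have no boundary and satisfy (E).
If $g$ is complete and $\triangle\sqrt{\V}\le0$, then $g$ is flat.
The same holds without completeness under (A) and (F).
(Cf.\ Theorem \ref{ThmComplete} and Proposition \ref{PropEntire}.)
\end{theorem}

\begin{theorem}[One edge]\label{ThmOne}
Up to homothety, the metrics on a half-plane that satisfy (A)--(F) are $(1+\kappa x^2)(dx^2+dy^2)$ on $\{x\ge0\}$, where $\kappa\ge0$.
(Cf.\ Theorem \ref{ThmHalf}.)
\end{theorem}

\begin{theorem}[Two edges]\label{ThmTwo}
Up to homothety, the metrics on a quadrant that satisfy (A)--(F) are those of the two-parameter generalized Taub-NUT family.
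(Cf.\ Corollary \ref{CorQuadrant}.)
\end{theorem}

\begin{theorem}[Three or more edges]\label{ThmMany}
On an unbounded closed convex polygon with $n\ge3$ edges, the metrics that satisfy (A)--(F) form a family with exactly $n+2$ parameters, or $n+1$ if the two unbounded edges are parallel.
(Cf.\ Theorem \ref{ThmCorners}.)
\end{theorem}

All of these metrics are explicit, and (\ref{EqFour}) gives the corresponding metrics on $M^4$.

The statements differ from those of \cite{W1} in two places, where that paper needs correction.
It asserts that half-plane metrics are flat, which omits the case $\kappa>0$ (see the Example in \S\ref{SecHalf}).
It also does not distinguish the case of parallel edges.
Both corrections are Weber's own \cite{W2,W3}.

The metrics come from Joyce's construction \cite{Joy}, in the form given by Donaldson \cite{D2}; see \cite{CS,D3,AS}.
One sets $x=\sqrt{\V}$ and takes a harmonic conjugate $y$.
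Wherever $z=x+iy$ is a coordinate, the momentum functions solve the linear equation
\begin{equation}\label{EqPDE}
\psi_{xx}+\psi_{yy}-x^{-1}\psi_x=0 .
\end{equation}
A classification needs two global facts: that $z$ maps $\Sigma^\circ$ bijectively onto $H=\{x>0\}$, and a Liouville theorem for (\ref{EqPDE}) on $H$.

In \cite{W1} the first is approached through boundary expansions, a covering argument and barriers, and the second through blow-ups, barriers and Fourier--Bessel analysis.
The later account \cite{W3} devotes a section to the first and builds on a separate paper for the second.
Sena-Dias \cite{SD}, pursuing a strategy of Wright, treats Delzant polygons with non-parallel unbounded edges, assuming that the complex structure is the standard one.
There the Liouville step is short, because solutions of (\ref{EqPDE}) give harmonic functions in $\R^5$.
The bijectivity of $z$, however, takes a degree computation on a double cover of the real locus of $M^4$, uniformization, an extension of the uniformizing map to the boundary, and an analysis of the singularity at infinity.

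Our contribution is a direct proof of bijectivity, Proposition \ref{PropGlobal}, which treats all polytopes with boundary at once.
In momentum coordinates (\ref{EqPDE}) reads $g^{ij}\partial_i\partial_j\psi=0$.
Bounded solutions of such an equation obey the maximum principle on any open subset of a half-plane, however the coefficients degenerate at infinity.
The function $\sin\arg(z-ia)$ is a bounded solution, whether or not $z$ is injective.
It follows that the preimage of a ray from $ia$ is a single arc, and this gives both injectivity and surjectivity.

\medskip
{\bf Remark.}
The other ingredients are borrowed, although we include their proofs.
That $y$ solves an equation without lower-order terms is due to Donaldson \cite[\S3.1]{D1}.
The bounded solution above, the kernel in \S\ref{SecCorners}, and the observation that $\Phi$ is affine in $y$ along edges all appear in \cite{W1}.
Lemma \ref{LemMax} is an elementary relative of Bernstein's theorem \cite{H}.
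The nodal-set argument, and the Jacobian argument in \S\ref{SecCorners}, are modeled on the Rad\'o--Kneser--Choquet theorem \cite{Du}; see \cite{BL} for a recent use of nodal sets on compact orbit spaces.
The passage to $\R^5$ goes back to Weinstein \cite{Wei}, and we take its use for this problem from \cite{SD}.
Section \ref{SecNone} uses an argument of Fischer-Colbrie and Schoen \cite{FS}; a similar scheme for Hessian metrics appears in \cite{SXX}.

\medskip
{\bf Remark.}
The uniqueness proofs use neither (D) nor the assumption that edges are geodesic.
As in \cite{W1}, Theorem \ref{ThmMany} counts metrics on a fixed polygon, not isometry classes, and we do not ask which of them close up to a smooth $M^4$.

\section{The harmonic coordinates}\label{SecCoords}

\subsection{The basic equation}

Orient $\Sigma$ by $d\varphi^1\wedge d\varphi^2$.
Write $\partial_i=\partial/\partial\varphi^i$ and $x=\sqrt{\V}$, so that $\det(g_{ij})=x^{-2}$.
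On $\Sigma^\circ$ define
\[
Lv=\triangle v-x^{-1}\langle\nabla x,\nabla v\rangle
=x^2\,\partial_i\left(x^{-2}g^{ij}\partial_jv\right).
\]

\begin{lemma}\label{LemL}
On $\Sigma^\circ$ the following are equivalent: $[\nabla\varphi^1,\nabla\varphi^2]=0$; $\partial_kg_{ij}$ is totally symmetric; $L\varphi^1=L\varphi^2=0$.
When they hold, $L=g^{ij}\partial_i\partial_j$.
\end{lemma}
{\it Proof}.
A frame commutes exactly when its dual coframe is closed.
The coframe dual to $\nabla\varphi^i$ is $g_{ij}d\varphi^j$, which gives the first equivalence.
The matrix $x^{-2}g^{ij}$ is the cofactor matrix of $g_{ij}$, so
\[
x^{-2}L\varphi^1=\partial_1g_{22}-\partial_2g_{12},\qquad
x^{-2}L\varphi^2=\partial_2g_{11}-\partial_1g_{12}.
\]
This gives the second.
Finally, the $L\varphi^j$ are the first-order coefficients of $L$.
\qed

Through \S\ref{SubGlobal} we assume (A)--(F).
As $\Sigma^\circ$ is simply connected, $dy=*dx$ defines a holomorphic function $z=x+iy:\Sigma^\circ\to H$.
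For any smooth $\psi$ on $H$, the chain rule gives
\begin{equation}\label{EqChain}
L(\psi\circ z)=|\nabla x|^2\left(\psi_{xx}+\psi_{yy}-x^{-1}\psi_x\right)\circ z .
\end{equation}
So solutions of (\ref{EqPDE}) pull back to solutions of $Lv=0$.
Among the solutions of (\ref{EqPDE}) are $1$, $y$, $x^2$, $x^2y$, and
\[
\rho_a=\sqrt{x^2+(y-a)^2},\qquad \frac{\partial\rho_a}{\partial y}=\frac{y-a}{\rho_a}\qquad(a\in\R).
\]

\subsection{Behavior along the boundary}

An {\it outline} of $\Sigma$ is a homeomorphism $\gamma:\R\to\partial\Sigma$ that has constant velocity along each edge and keeps $\Sigma$ on its right.
Up to a shift of the parameter, it amounts to a choice of one positive speed for each edge.

\begin{lemma}\label{LemEdge}
Suppose $\partial\Sigma\ne\emptyset$.
Then $z$ extends continuously to $\Sigma$, and is a smooth boundary chart near each boundary point other than a corner.
The restriction $y|_{\partial\Sigma}$ is the inverse of an outline.
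\end{lemma}
{\it Proof}.
By (C) and (E), the function $x=*(d\varphi^1\wedge d\varphi^2)$ is smooth up to the edges and Lipschitz at the corners.
The same is then true of $y$.
By the Hopf lemma, $x$ has positive inward derivative along the edges.
Hence $z$ is a chart there, and $y$ increases strictly when $\partial\Sigma$ is traversed with $\Sigma$ on the right.

In this chart, Lemma \ref{LemL} and (\ref{EqChain}) give $x(\Phi_{xx}+\Phi_{yy})=\Phi_x$.
Differentiating in $x$ and setting $x=0$ leaves $\Phi_{yy}=0$.
Thus $\Phi$ is affine in $y$ on each edge.
In particular $y\to\pm\infty$ at the two ends of $\partial\Sigma$.
\qed

\subsection{The coordinates are global}\label{SubGlobal}

\begin{lemma}[Maximum principle]\label{LemMax}
Let $\Omega$ be an open subset of a half-plane, and let $(g^{ij})$ be continuous and positive definite on $\Omega$.
If $v\in C^2(\Omega)\cap C^0(\overline\Omega)$ is bounded, solves $g^{ij}\partial_i\partial_jv=0$, and vanishes on $\partial\Omega$, then $v=0$.
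\end{lemma}
{\it Proof}.
Suppose not.
We may assume that $\Omega\subset\{\varphi^1>0\}$ and that $v$ is positive somewhere.
Choose $\epsilon>0$ so that $w=\max(v-\epsilon\varphi^1,0)$ is not identically zero, and extend $w$ by zero to $\R^2$.
Then $w$ is continuous and bounded, vanishes outside a strip $\{0<\varphi^1<R\}$, and solves the equation where it is positive.

Let $M(t)$ be the maximum of $w$ on the line $\{\varphi^2=t\}$.
Given $t_1<t_2$, let $\ell$ be the affine function that agrees with $M$ at $t_1$ and $t_2$.
Then $w\le\ell(\varphi^2)$ on the boundary of the bounded open set $\{w>0,\ t_1<\varphi^2<t_2\}$.
Both sides solve the equation, so the inequality holds inside as well.
Hence $M$ is convex, and being bounded it is constant.

Therefore $w$ attains its positive supremum.
By the strong maximum principle, the set where it does so is open as well as closed in $\R^2$.
This is impossible, since $w$ vanishes outside a strip.
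\qed

\begin{proposition}\label{PropGlobal}
If $\partial\Sigma\ne\emptyset$, then $z:\Sigma\to\overline H$ is a homeomorphism, and is biholomorphic on the interior.
\end{proposition}
{\it Proof}.
Being convex with nonempty boundary, $\Sigma$ lies in a half-plane.
Fix a boundary point $p$ that is not a corner, and a slope $m\in\R$.
Put $a=y(p)$, and consider the harmonic function
\[
h=y-a-mx .
\]

\underline{\it The sets $\{h>0\}$ and $\{h<0\}$ are connected.}
The set $\{h>0\}\subset\Sigma$ meets $\partial\Sigma$ in the connected arc $\{y>a\}$.
In the chart $z$ near $p$, it is a sector adjoining this arc.
So a component $\Omega$ that does not contain the arc has its closure in $\Sigma^\circ$.
By (A) this is also its closure in the plane, and so $h=0$ on $\partial\Omega$.
Now
\[
v=\frac{y-a}{\rho_a}-\frac{m}{\sqrt{1+m^2}}
\]
is a bounded solution of $Lv=0$ on $\Sigma^\circ$ with the same sign as $h$.
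It is positive on $\Omega$ and zero on $\partial\Omega$, contradicting Lemma \ref{LemMax}.
The same argument applies to $\{h<0\}$.
Both sets remain connected when the points of $\partial\Sigma$ are removed.

\underline{\it The set $Z=\{h=0\}\cap\Sigma^\circ$ is a single regular arc.}
As the zero set of a harmonic function that changes sign, $Z$ is a nonempty locally finite graph.
It is a smooth curve where $dh\ne0$, and at least four branches meet where $dh=0$.
It has no loops, by the maximum principle.
Following it in both directions therefore produces a properly embedded line $\Lambda\subset Z$, which divides $\Sigma^\circ$ into two sides.

Each side meets $\{h\ne0\}$.
By the previous step, one side contains all the interior points where $h>0$, and the other all those where $h<0$.
The strong maximum principle then shows that $h$ has no zero on either side.
Thus $Z=\Lambda$, and in particular $dh\ne0$ along $Z$.

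\underline{\it The map $z$ is injective.}
Up to sign, $x+my$ is a harmonic conjugate of $h$, so it is strictly monotone along $Z$.
But $Z$ is the full preimage of the ray $\{y=a+mx,\ x>0\}$.
Hence $z$ maps this preimage injectively onto an interval of the ray.
The interval begins at $(0,a)$, because $z$ is a chart at $p$.
As $m$ varies the rays cover $H$, so $z$ is injective on $\Sigma^\circ$.

\underline{\it The map $z$ is surjective.}
The function $x$ is unbounded, since otherwise Lemma \ref{LemMax} would apply to $x^2$ on $\Sigma^\circ$.
Given $z_0\in H$, we can therefore choose $z_1\in z(\Sigma^\circ)$ with larger real part.
As $z(\Sigma^\circ)$ is open, we may arrange that the line through $z_1$ and $z_0$ meets the axis at a point $(0,a)$ that is not the image of a corner.
By the previous step the image contains the segment from $(0,a)$ to $z_1$, and so it contains $z_0$.

Together with Lemma \ref{LemEdge}, this shows that $z:\Sigma\to\overline H$ is a continuous bijection taking boundary onto boundary.
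Its inverse is continuous by invariance of domain, applied to the doubles of the two surfaces.
\qed

\subsection{Recovering the metric}

We may now regard $\Phi$ as a continuous map on $\overline H$ that solves (\ref{EqPDE}) on $H$ and restricts to an outline on the axis.
The coordinates $(x,y)$ are isothermal and the area form is $x^{-1}d\varphi^1\wedge d\varphi^2$, so
\begin{equation}\label{EqMetric}
g=\frac{\det(\Phi_x,\Phi_y)}{x}\,(dx^2+dy^2).
\end{equation}
The following converse is needed only for the existence statements.

\begin{lemma}\label{LemConverse}
Let $\Phi$ be a homeomorphism from $\overline H$ onto a closed convex polygon, restricting to an outline on the axis.
Suppose that $\Phi$ solves (\ref{EqPDE}) and has positive Jacobian on $H$.
Suppose also that near each open edge it is a smooth function of $(x^2,y)$, with nonzero Jacobian in those variables.
Then (\ref{EqMetric}) has $\sqrt{\V}=x$, and satisfies (A)--(F) away from the corners.
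\end{lemma}
{\it Proof}.
Formula (\ref{EqMetric}) gives $|d\varphi^1\wedge d\varphi^2|=x$, hence (F).
Condition (E) follows from (\ref{EqChain}) and Lemma \ref{LemL}.
Near an edge the conformal factor is smooth, positive and even in $x$, so the edge is geodesic.
Along the edge, either $\varphi^i_x=0\ne\varphi^i_y$, or else $\varphi^i$ is a constant plus $x^2$ times a nonvanishing smooth function.
Accordingly $\nabla\varphi^i/|\nabla\varphi^i|$ extends as a unit tangent or a unit normal, and both are parallel along a geodesic.
\qed

\section{Polytopes without boundary}\label{SecNone}

Here $\Sigma$ is a convex open set and (E) holds.
Nothing in this section is used later.

\begin{theorem}[cf.\ Theorem \ref{ThmNone}]\label{ThmComplete}
If $g$ is complete and $\triangle x\le0$, then the $g_{ij}$ are constant.
\end{theorem}
{\it Proof}.
By Lemma \ref{LemL}, the Christoffel symbols $\Gamma_{ijk}=\frac12\partial_kg_{ij}$ are totally symmetric, and the second derivatives of $g_{ij}$ cancel in the formula for the Gauss curvature $K$.
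Make a linear change of coordinates so that $g_{ij}=\delta_{ij}$ at a given point, and write $a,b,c,d$ for $\Gamma_{111},\Gamma_{112},\Gamma_{122},\Gamma_{222}$ there.
Then
\[
K=b^2+c^2-ac-bd,\qquad|\nabla\log x|^2=(a+c)^2+(b+d)^2,
\]
so $K\ge-\frac14|\nabla\log x|^2$.

Let $\eta$ have compact support.
Multiply $|\nabla\log x|^2\le-\triangle\log x$ by $\eta^2$, integrate by parts, and use Cauchy--Schwarz.
This gives $\int\eta^2|\nabla\log x|^2\le4\int|\nabla\eta|^2$, and hence
\begin{equation}\label{EqStable}
\int\left(|\nabla\eta|^2+K\eta^2\right)\ge0 .
\end{equation}
Suppose $\Sigma$ is conformally the unit disc, with $g=u^{-2}|dw|^2$.
Then $\int u^2=\pi$ and $u\triangle u=Ku^2+|\nabla u|^2$.
As in \cite{FS}, replace $\eta$ by $\eta u$ in (\ref{EqStable}) to get
\[
\int\eta^2|\nabla u|^2\le\int u^2|\nabla\eta|^2\le\pi\sup|\nabla\eta|^2 .
\]
Completeness provides cutoffs $\eta\to1$ with $\sup|\nabla\eta|\to0$, so $u$ is constant.
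But then $g$ is incomplete, a contradiction.

By uniformization, $\Sigma$ is therefore conformally the $w$-plane, and the positive superharmonic function $x$ is constant.
So $L=\triangle$, and the $\varphi^i$ are harmonic.
Their differentials are independent, so $\varphi^2_w/\varphi^1_w$ is an entire function with no real values.
It is thus a constant $k$, and $\varphi^2-\bar k\varphi^1$ is a holomorphic coordinate.
Hence $(g_{ij})$ is a scalar function times a constant matrix.
Its determinant $x^{-2}$ is constant, so the scalar function is too.
\qed

Theorem \ref{ThmComplete} is the case treated in \cite{W1}.
If completeness is replaced by (A) and (F), the statement becomes the Bernstein theorem for Abreu's equation \cite{LJ,Z}.
The bounded solution used in \S\ref{SubGlobal} reduces it to two classical results.

\begin{proposition}[cf.\ Theorem \ref{ThmNone}]\label{PropEntire}
If $\Sigma=\R^2$ and $\triangle x=0$, then the $g_{ij}$ are constant.
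\end{proposition}
{\it Proof}.
Bernstein's theorem \cite{H} says that a bounded $C^2$ solution on $\R^2$ of $a^{ij}\partial_i\partial_jv=0$, with $(a^{ij})$ positive definite at each point, is constant.
Applied to $v=y/\rho_0$, it shows that the holomorphic function $z$ has constant argument.
So $x$ is constant.
By Lemma \ref{LemL}, $(g_{ij})$ is the Hessian of a convex function on $\R^2$.
J\"orgens' theorem \cite{Jor} says that such a function is quadratic if its Hessian determinant is a positive constant.
\qed

\section{The Liouville theorem and the half-plane}\label{SecHalf}

\begin{lemma}[Liouville theorem]\label{LemLiouville}
Let $\psi\in C^0(\overline H)\cap C^2(H)$ solve (\ref{EqPDE}), vanish on $\{x=0\}$, and satisfy $\psi\ge-C(1+x+|y|)$.
Then $\psi=cx^2$ for a constant $c\ge0$.
\end{lemma}
{\it Proof}.
For $(X,y)\in\R^4\times\R$ put $f=|X|^{-2}\psi(|X|,y)$.
Equation (\ref{EqPDE}) becomes $f_{xx}+3x^{-1}f_x+f_{yy}=0$ with $x=|X|$, so $f$ is harmonic off the line $\{X=0\}$.
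Near this line $f=o(|X|^{-2})$, locally uniformly in $y$.
In particular $f$ is locally integrable.

Let $\eta$ be a test function on $\R^5$, and let $\chi_\epsilon$ be a standard cutoff, equal to $0$ for $|X|\le\epsilon$ and to $1$ for $|X|\ge2\epsilon$.
The transition region meets the support of $\eta$ in volume $O(\epsilon^4)$, so
\[
0=\int f\,\triangle(\chi_\epsilon\eta)=\int f\chi_\epsilon\,\triangle\eta+o(\epsilon^{-2})\,O(\epsilon^{-2})\,O(\epsilon^4).
\]
Thus $f$ is weakly harmonic, and by Weyl's lemma it extends harmonically to $\R^5$.

The mean of $|X|^{-2}$ over a ball of radius $R$ is $O(R^{-2})$.
So the mean of $f$ over a large ball with fixed center is at least $-O(R^{-1})$.
By the mean value property $f\ge0$, and by Liouville's theorem $f$ is constant.
\qed

\begin{theorem}[cf.\ Theorem \ref{ThmOne}]\label{ThmHalf}
The metrics on $\Sigma=\{\varphi^1\ge0\}$ that satisfy (A)--(F) are exactly those given by
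\[
\varphi^1=\tfrac12\alpha x^2,\qquad
\varphi^2=\beta y+\kappa x^2y+\tfrac12\delta x^2,\qquad
g=\alpha(\beta+\kappa x^2)(dx^2+dy^2),
\]
with $\alpha,\beta>0$, $\kappa\ge0$ and $\delta\in\R$.
\end{theorem}
{\it Proof}.
By Lemma \ref{LemEdge} and Proposition \ref{PropGlobal}, $\Phi$ is smooth on $\overline H$.
After shifting $y$, we have $\Phi(0,y)=(0,\beta y)$ with $\beta>0$.
Lemma \ref{LemLiouville} gives $\varphi^1=\frac12\alpha x^2$, and $\alpha>0$ since $\varphi^1$ is positive on $H$.

The Jacobian $\alpha x\varphi^2_y$ is positive.
So $\varphi^2_y-\beta$ is a solution of (\ref{EqPDE}) that is bounded below and vanishes on the axis.
By Lemma \ref{LemLiouville} it equals $\kappa x^2$ with $\kappa\ge0$.
Then $\varphi^2-\beta y-\kappa x^2y$ is a solution that depends only on $x$ and vanishes at $x=0$, so it is a multiple of $x^2$.
The metric is given by (\ref{EqMetric}).
Conversely, each of these maps satisfies the hypotheses of Lemma \ref{LemConverse}.
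\qed

\noindent{\bf Example}. {\it A half-plane that is not flat.}

Take $\alpha=\beta=1$ and $\kappa>0$.
The Gauss curvature along the edge is then $-\kappa$.
This is the reduction of the exceptional half-plane instanton of \cite{W2}.
It is missed in \cite{W1} because the Liouville theorem is applied there to $\varphi^2-y$, which need not have a sign.

One could read (D) more strictly, as requiring that the unit fields also have zero normal derivative at the edge.
The lines $y=\mathrm{const}$ are geodesics, and along them $\nabla\varphi^2$ turns at the edge at a rate proportional to $\delta+2\kappa y$.
So the stricter reading forces $\kappa=0$, and Theorem \ref{ThmHalf} then gives the flatness asserted in \cite{W1}.

\section{Polytopes with corners}\label{SecCorners}

Let $\Sigma$ be an unbounded closed convex polygon with $n\ge2$ edges and at least one corner.
For each edge choose an {\it edge function}: an affine function $\ell$ that vanishes on the edge and is positive on $\Sigma^\circ$.
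The recession cone of $\Sigma$ is
\[
C_\Sigma=\{\nu\in\R^2:\ d\ell(\nu)\ge0\text{ for every edge function }\ell\}.
\]
It is generated by the directions of the two unbounded edges.
It has dimension one if these are parallel, and dimension two otherwise.

Normalize outlines so that $\gamma(0)$ is the first corner.
They are then parametrized by their $n$ speeds.
Each has the form $\gamma(y)=p+yq+\sum_j|y-a_j|\,w_j$, where $p,q,w_j\in\R^2$ and the $\gamma(a_j)$ are the corners.
Define
\[
\Po\gamma=p+yq+\sum_{j=1}^{n-1}\sqrt{x^2+(y-a_j)^2}\;w_j .
\]
This map solves (\ref{EqPDE}), grows at most linearly, and equals $\gamma$ on the axis.

\begin{theorem}[cf.\ Theorem \ref{ThmMany}]\label{ThmCorners}
The metrics on $\Sigma$ that satisfy (A)--(F) correspond bijectively to pairs consisting of an outline $\gamma$ and a vector $\nu\in C_\Sigma$.
The correspondence is given by (\ref{EqMetric}) and
\begin{equation}\label{EqPhi}
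\Phi=\Po\gamma+\tfrac12x^2\nu .
\end{equation}
\end{theorem}
{\it Proof}.
\underline{\it Every metric has this form.}
By Lemma \ref{LemEdge} and Proposition \ref{PropGlobal}, $\Phi$ is continuous on $\overline H$ and $\gamma=\Phi(0,\cdot)$ is an outline.
For each edge function we have $\ell\circ\Phi\ge0$, so Lemma \ref{LemLiouville} applies to $\ell\circ\Phi-\ell\circ\Po\gamma$.
It gives
\[
d\ell(\Phi-\Po\gamma)=c_\ell\,x^2,\qquad c_\ell\ge0 .
\]
Two adjacent edges yield (\ref{EqPhi}), and the inequalities $c_\ell\ge0$ say that $\nu\in C_\Sigma$.
The metric determines $x$, and it determines $y$ once we require $y=0$ at the first corner.
So it determines $\gamma$ and $\nu$.

It remains to show that every pair occurs; compare the construction in \cite{AS}.
Define $\Phi$ by (\ref{EqPhi}).
We use the formula
\begin{equation}\label{EqPoisson}
\Po\gamma(x,y)=\int_\R\gamma(y+xt)\,d\mu(t),\qquad d\mu=\frac{dt}{2(1+t^2)^{3/2}} .
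\end{equation}
It holds because $\mu$ is an even probability measure with $\int|r+t|\,d\mu(t)=\sqrt{1+r^2}$.

\underline{\it The Jacobian does not vanish on $H$.}
It suffices to show that $\lambda\circ\Phi$ has no critical point when $\lambda$ is a nonzero linear functional.
The step function $k=\lambda(\gamma')$ is not identically zero.
It changes sign at most once, since $\gamma'$ turns monotonically through an angle of at most $\pi$.
If it does not change sign, then $(\lambda\circ\Phi)_y=\int k(y+xt)\,d\mu\ne0$.

Otherwise, after replacing $\lambda$ by $-\lambda$ if necessary, there is a $b$ with $(t-b)k(t)\ge0$ for all $t$.
Then $\lambda$ is nonnegative on the directions of both unbounded edges, so $\lambda(\nu)\ge0$.
Therefore
\[
\left(x\frac{\partial}{\partial x}+(y-b)\frac{\partial}{\partial y}\right)(\lambda\circ\Phi)
=\int(y+xt-b)\,k(y+xt)\,d\mu+x^2\lambda(\nu)>0 .
\]

\underline{\it The map $\Phi$ is a homeomorphism onto $\Sigma$.}
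For an edge function $\ell$ and $x>0$, formula (\ref{EqPoisson}) gives
\begin{equation}\label{EqEdge}
\frac{2\,\ell\circ\Phi}{x^2}=\int_\R\frac{\ell(\gamma(t))\,dt}{(x^2+(y-t)^2)^{3/2}}+d\ell(\nu)>0 .
\end{equation}
So $\Phi(H)\subset\Sigma^\circ$.
The sum $\ell_0$ of two adjacent edge functions satisfies $\ell_0(\gamma(t))\ge c|t|-C$ with $c>0$.
By (\ref{EqPoisson}), $\ell_0\circ\Phi\ge c\rho_0-C$, so $\Phi:\overline H\to\Sigma$ is proper.
As $\Phi$ maps the axis to $\partial\Sigma$, the local diffeomorphism $\Phi:H\to\Sigma^\circ$ is also proper.
It is therefore a covering, and hence a diffeomorphism.
Thus $\Phi:\overline H\to\Sigma$ is a proper continuous bijection, and so a homeomorphism.
It preserves orientation because $\Sigma$ lies to the right of $\gamma$.

\underline{\it The metric is regular at the boundary.}
Near an open edge $\{\ell=0\}$, the map $\Phi$ is smooth in $(x^2,y)$.
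On the edge, $\Phi_y=\gamma'$ is nonzero and tangent to it.
The right side of (\ref{EqEdge}) increases as $x\downarrow0$, so $\partial(\ell\circ\Phi)/\partial(x^2)>0$ there.
Hence Lemma \ref{LemConverse} applies.

At a corner $\gamma(a)$, let $v_-$ and $v_+$ be the incoming and outgoing velocities.
Use the conformal coordinates $\sigma,\tau\ge0$ defined by $x=2\sigma\tau$ and $y-a=\tau^2-\sigma^2$.
Then $\rho_a=\sigma^2+\tau^2$, so near the corner $\Phi$ is a smooth function of $(\sigma^2,\tau^2)$, and
\[
\Phi=\gamma(a)-\sigma^2v_-+\tau^2v_++O(\sigma^2\tau^2).
\]
Its Jacobian $J$ with respect to $(\sigma^2,\tau^2)$ is nonzero at the corner.
Formula (\ref{EqMetric}) becomes $g=2|J|(d\sigma^2+d\tau^2)$, which is smooth and positive definite up to the corner.
\qed

The number of parameters is $n+\dim C_\Sigma$, which proves Theorem \ref{ThmMany}.

\begin{corollary}[cf.\ Theorem \ref{ThmTwo}]\label{CorQuadrant}
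Up to homothety and rescaling of the $\varphi^i$, the metrics on the first quadrant that satisfy (A)--(F) are given by
\[
\varphi^1=\frac{\rho_0-y}{\sqrt2}+\frac\alpha2x^2,\qquad
\varphi^2=\frac{\rho_0+y}{\sqrt2}+\frac\beta2x^2,\qquad\alpha,\beta\ge0 .
\]
\end{corollary}
{\it Proof}.
With speeds $s_1,s_2$ we have $\Po\gamma=\frac12\big(s_1(\rho_0-y),\,s_2(\rho_0+y)\big)$, and $C_\Sigma$ is the quadrant itself.
Multiplying the functions $\varphi^i(x,y)$ by positive constants multiplies (\ref{EqMetric}) by a constant.
So we may take $s_1=s_2=\sqrt2$.
\qed

\begin{thebibliography}{99}

\bibitem{Ab} M. Abreu, {\it K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. 9 (1998), 641--651.

\bibitem{AS} M. Abreu and R. Sena-Dias, {\it Scalar-flat K\"ahler metrics on non-compact symplectic toric 4-manifolds}, Ann. Global Anal. Geom. 41 (2012), 209--239.

\bibitem{BL} K. Broder and R. A. Lafuente, {\it $T^2$-invariant Einstein metrics on closed 4-manifolds}, arXiv:2610.18219.

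\bibitem{CS} D. Calderbank and M. Singer, {\it Einstein metrics and complex singularities}, Invent. Math. 156 (2004), 405--443.

\bibitem{D1} S. K. Donaldson, {\it Interior estimates for solutions of Abreu's equation}, Collect. Math. 56 (2005), 103--142.

\bibitem{D2} S. K. Donaldson, {\it A generalised Joyce construction for a family of nonlinear partial differential equations}, J. G\"okova Geom. Topol. 3 (2009); arXiv:0805.0127.

\bibitem{D3} S. K. Donaldson, {\it Constant scalar curvature metrics on toric surfaces}, Geom. Funct. Anal. 19 (2009), 83--136.

\bibitem{Du} P. Duren, {\it Harmonic Mappings in the Plane}, Cambridge University Press, 2004.

\bibitem{FS} D. Fischer-Colbrie and R. Schoen, {\it The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.

\bibitem{G} V. Guillemin, {\it Kaehler structures on toric varieties}, J. Differential Geom. 40 (1994), 285--309.

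\bibitem{H} E. Hopf, {\it On S. Bernstein's theorem on surfaces $z(x,y)$ of nonpositive curvature}, Proc. Amer. Math. Soc. 1 (1950), 80--85.

\bibitem{Jor} K. J\"orgens, {\it \"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$}, Math. Ann. 127 (1954), 130--134.

\bibitem{Joy} D. Joyce, {\it Explicit construction of self-dual 4-manifolds}, Duke Math. J. 77 (1995), 519--552.

\bibitem{LJ} A.-M. Li and F. Jia, {\it A Bernstein property of some fourth order partial differential equations}, Results Math. 56 (2009), 109--139.

\bibitem{SD} R. Sena-Dias, {\it Uniqueness among scalar-flat K\"ahler metrics on non-compact toric 4-manifolds}, arXiv:1908.09789.

\bibitem{SXX} Y. Sun, C. Xing and R. Xu, {\it A sharp Bernstein theorem for affine maximal type surfaces}, arXiv:2611.05891.

\bibitem{W1} B. Weber, {\it Classification of polytope metrics and complete scalar-flat K\"ahler 4-manifolds with two symmetries}, arXiv:1509.04585.

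\bibitem{W2} B. Weber, {\it Generalized K\"ahler Taub-NUTs and two exceptional instantons}, arXiv:1602.06178.

\bibitem{W3} B. Weber, {\it A classification of scalar-flat toric K\"ahler instantons in dimension 4}, arXiv:2104.00892.

\bibitem{Wei} A. Weinstein, {\it Generalized axially symmetric potential theory}, Bull. Amer. Math. Soc. 59 (1953), 20--38.

\bibitem{Z} B. Zhou, {\it The Bernstein theorem for a class of fourth order equations}, Calc. Var. Partial Differential Equations 43 (2012), 25--44.

\end{thebibliography}

\end{document}
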